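\documentclass{ws-ijmpd}
\usepackage[super]{cite}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A Near-Linear Local Light-shifts Encoding of Arbitrary QUBO Problems on a Rydberg Annealer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rydberg annealers address quadratic unconstrained binary optimization (QUBO) problems by preparing the ground state of an atom array. The direct mapping with local light-shifts of \textit{arXiv:2605.07627} uses one atom per variable, but covers only those instances whose couplings can be realized as interatomic distances. The known planar encodings of arbitrary instances with $n$ variables use at least of order $n^2$ atoms, which is optimal in the blockade model. We prove that the tails of the van der Waals interaction lift this restriction. Every QUBO with bounded coefficients is reproduced, to any fixed accuracy, by the $2^n$ lowest levels of a static planar array of $O(n\log n)$ atoms, with no interaction neglected. For $m$ couplings, $2n+4m$ atoms suffice at every accuracy. The price is a large ratio $\Lambda$ between the strongest interaction and the energy unit of the problem, and we determine this price. For dense problems the optimal atom number is $n^2/\log\Lambda$, up to powers of $\log n$, all the way from quadratic to linear overhead. Even sparse problems can require of order $n^2/\log^3\Lambda$ atoms.
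\end{abstract}

\section{Introduction}

Many combinatorial optimization problems can be written in quadratic unconstrained binary optimization (QUBO) form, and hence as the search for an Ising ground state \cite{lucas}. Rydberg atoms in optical tweezers are a natural platform for this search, because both their positions and their local detunings can be programmed \cite{ebadi,oliveira}. A basic question is how many atoms are needed for a problem with $n$ variables.

Goswami and Schmelcher \cite{gs}, building on Ref.~\refcite{kapil}, treat satisfiability, set packing, quadratic assignment, clustering and protein folding in one framework with $n$ atoms. Each Ising coupling is set by a distance and each field by a local light-shift. As they point out, the required distances need not be realizable. Indeed, $n$ points in a plane have $2n-3$ geometric degrees of freedom and give only repulsive couplings, whereas a general QUBO has $n(n-1)/2$ couplings of either sign.

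Encodings of arbitrary instances rely on wires and crossing gadgets in the blockade model, where the interaction is cut off at a finite radius \cite{nguyen,parity,pan}. They use of order $n^2$ atoms, and the smallest worst-case count known to us is the recent $2n^2-n$ of Hu \textit{et al.} \cite{hu}. The quadratic scaling is optimal for chain-and-gadget layouts \cite{liu} and, under the exponential time hypothesis, for efficient reductions to the planar blockade model \cite{liu,cazals}. The neglected tails have been controlled rigorously for planar source graphs \cite{pichler}, and have been used to generate local fields \cite{anchors}.

In this work the tails carry the couplings. We represent a spin by a short rigid chain of atoms that acts as a programmable multipole. An exact algebraic identity then gives all-to-all couplings of low rank without any wires. This yields an encoding of every QUBO with $O(n\log n)$ atoms, to our knowledge the first subquadratic one for dense problems. It uses only the resources of Ref.~\refcite{gs}, namely fixed positions and local detunings. The saving in atoms is paid for in dynamic range, and we prove that the exchange rate of our scheme is optimal up to logarithmic factors.

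Several ingredients are taken from earlier work. A blockaded pair of atoms is the elementary gadget of Ref.~\refcite{nguyen}, whose crossing lattice we also use at the level of blocks of variables. Switching off a coupling at a magic angle is familiar from the dipolar interaction \cite{dodds}. Small point clusters with angle-dependent multipole couplings appear in Emmerich's hardness proof for Riesz energy subset selection \cite{emmerich}. Linearizing a quadratic objective row by row and merging integer equations are classical techniques \cite{glover,bradley}.

The paper is organized as follows. Section~\ref{Rydberg} introduces the simulator and the notion of an encoding. Section~\ref{Problem} turns a QUBO into an Ising model of low rank, and Section~\ref{Encoding} realizes such models with atoms. The atom numbers and the lower bounds are derived in Section~\ref{Results}. We conclude in Section~\ref{Conclusions}.

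\section{Rydberg Simulator}
\label{Rydberg}

We consider $N$ two-level atoms at fixed positions $\mathbf r_a$ in a plane, with local detunings $\Delta_a$ and a global Rabi frequency that vanishes at the end of the anneal. The final Hamiltonian is diagonal in the Rydberg occupations $\nu_a\in\{0,1\}$. In units with $C_6=1$ its energies are
\begin{equation}
E(\nu)=-\sum_a\Delta_a\nu_a+\sum_{a<b}\phi(\mathbf r_a-\mathbf r_b)\nu_a\nu_b,\qquad \phi(\mathbf r)=|\mathbf r|^{-6}.
\label{energy}
\end{equation}

The array \textit{encodes} a function $f$ on $\{0,1\}^n$ to accuracy $\epsilon$ if there are $n$ readout atoms, an offset $E_0$ and an energy unit $\gamma>0$ such that
\begin{equation}
|E_*(x)-E_0-\gamma f(x)|\le\gamma\epsilon\qquad\text{for all }x.
\label{def}
\end{equation}
Here $E_*(x)$ is the minimum of $E$ over the configurations whose readout atoms have the occupations $x$. The encoding is \textit{faithful} if these $2^n$ minimizers are unique and lie below all other configurations. Any ground state reads out an $x$ with $f(x)\le\min f+2\epsilon$, which is an exact solution if $f$ is integer valued and $\epsilon<1/2$. Our constructions are faithful and take $\epsilon\le1$. The lower bounds use only Eq.~(\ref{def}).

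Besides $N$, the resource of interest is the \textit{dynamic range}
\begin{equation}
\Lambda=\max\Big\{2,\ \gamma^{-1}\max_{a<b}\phi(\mathbf r_a-\mathbf r_b)\Big\}.
\end{equation}
Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line. The constants implied by $O(\cdot)$ are absolute as well.

We repeatedly use the following bound. For unit vectors $\mathbf e_1,\dots,\mathbf e_q$,
\begin{equation}
|(\mathbf e_1\cdot\nabla)\cdots(\mathbf e_q\cdot\nabla)\phi(\mathbf r)|\le\frac{(q+5)!}{120}\,|\mathbf r|^{-6-q}.
\label{der}
\end{equation}
To see this, write $\phi=\zeta^{-3}\bar\zeta^{-3}$ with a complex coordinate $\zeta$. Each derivative has the form $e\partial_\zeta+\bar e\partial_{\bar\zeta}$ with $|e|=1$, and the rising factorials obey $\sum_k\binom qk(3)_k(3)_{q-k}=(6)_q$.

\section{Problem Definitions}
\label{Problem}

A general QUBO with $n\ge2$ variables has the cost function
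\begin{equation}
f(x)=\sum_{j\le i}Q_{ij}x_ix_j,\qquad |Q_{ij}|\le1 .
\label{qubo}
\end{equation}
We write $m$ for the number of nonzero couplings $Q_{ij}$ with $j<i$, and set $\beta=\log_2(n/\epsilon)$.

\subsection{Linear form of a QUBO}
\label{Linear}

We first add ancilla bits, such that $f$ becomes a linear function $\omega\cdot z$ of the extended string $z\in\{0,1\}^M$. The ancillas are fixed uniquely by $x$ through equations $Y(z)=0$, with $Y$ affine and with integer coefficients. Let $k(Y)$ be one plus the sum of the moduli of these coefficients, including the constant term. We call $\log_2k(Y)$ the \textit{size} of the equation. A product of two bits $y,y'$ is computed by
\begin{equation}
y+y'-2z-z'=0,
\label{adder}
\end{equation}
which has size less than $3$. Its only binary solution is $z=yy'$, $z'=y\oplus y'$.

\textbf{Sparse form.} Applying Eq.~(\ref{adder}) to each coupling gives $M=n+2m$ bits and equations of total size at most $3m$.

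\textbf{Dense form.} Round $n^2Q_{ij}/\epsilon$ to the nearest integer $\tilde Q_{ij}$. The resulting cost function $\tilde f$ differs from $n^2f/\epsilon$ by at most $3n^2/8$. An encoding of $\tilde f$ to accuracy $1/2$ therefore encodes $f$ to accuracy $\epsilon$, with no larger dynamic range. Choose $\ell=O(\beta)$ with $\sum_j|\tilde Q_{ij}|<2^\ell$ for all $i$, and set $o_i=\sum_{j<i}\max(0,-\tilde Q_{ij})$. We introduce binary digits $y_{ik}$ by
\begin{equation}
o_i+\sum_{j<i}\tilde Q_{ij}x_j-\sum_{k=0}^{\ell-1}2^ky_{ik}=0 ,
\end{equation}
so that $\tilde f=\sum_i(\tilde Q_{ii}-o_i)x_i+\sum_{i,k}2^kx_iy_{ik}$. Applying Eq.~(\ref{adder}) to the products $x_iy_{ik}$ gives $M=n(1+3\ell)$ bits. Each equation has size $O(\beta)$, and the total size is $O(n\beta)$.

\subsection{Ising form of low rank}
\label{Merge}

A list of equations $Y_1=Y_2=\dots=0$ is equivalent to the single equation
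\begin{equation}
Y_1+k(Y_1)Y_2+k(Y_1)k(Y_2)Y_3+\dots=0 .
\label{merge}
\end{equation}
Indeed, if Eq.~(\ref{merge}) held with a first nonzero value $Y_l(z)$, then $k(Y_l)$ would divide this value, contradicting $|Y_l(z)|<k(Y_l)$. For the same reason, every bit that occurs in the list has a nonzero coefficient in Eq.~(\ref{merge}). The size of the merged equation is at most the total size of the list.

We distribute the equations over $r$ lists, always adding to the currently smallest list. Merging gives equations $Y^{(1)},\dots,Y^{(r)}$ of size at most $b_0$, where $b_0$ is the total size divided by $r$ plus the largest single size. Define
\begin{equation}
F(z)=\omega\cdot z+W\sum_{q=1}^rY^{(q)}(z)^2,\qquad W=3+\sum_j|\omega_j| .
\label{penalty}
\end{equation}
A string that violates an equation lies at least $3$ above all strings that satisfy the equations. A faithful encoding of $F$ is thus a faithful encoding of the QUBO, if only the original variables are read out. With spins $s_j=2z_j-1$,
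\begin{equation}
F=\text{const}+\sum_jh_js_j+\sum_{i<j}J_{ij}s_is_j,\qquad J_{ij}=\mathbf a_i\cdot\mathbf a_j,\quad \mathbf a_j\in\mathbb R^r .
\label{ising}
\end{equation}
The entry $a_{jq}$ is $\sqrt{W/2}$ times the coefficient of $z_j$ in $Y^{(q)}$. All $|a_{jq}|$ and $|h_j|$ are bounded by a number $A\ge2$ with $\log A=O(b_0+\log(rW))$.

\section{Multipole Encoding with Local Light-shifts}
\label{Encoding}

We now realize Ising models of the form (\ref{ising}). Pairs of atoms act as dipoles (Sec.~\ref{Pairs}), and chains of dipoles act as multipoles (Sec.~\ref{Chains}). The multipoles are then arranged on a line (Sec.~\ref{Line}) or on a grid (Sec.~\ref{Grid}).

\subsection{Atom pairs as dipoles}
\label{Pairs}

A \textit{dipole} is a spin at a position $\mathbf R$ together with a vector
\begin{equation}
\mathbf p=u\,\mathbf e_-+v\,\mathbf e_+,\qquad \mathbf e_\pm=(\pm1/\sqrt7,\ 1).
\end{equation}
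We define the coupling of two dipoles as
\begin{equation}
J=-\tfrac1{12}(\mathbf p\cdot\nabla)(\mathbf p'\cdot\nabla)\phi(\mathbf R-\mathbf R').
\label{dip}
\end{equation}
The Hessian of $\phi$ at $(\xi,0)$ is $\mathrm{diag}(42,-6)\,\xi^{-8}$. For two dipoles on a horizontal line, with coordinates $\xi$ and $\xi'$, this gives
\begin{equation}
J=\frac{uv'+vu'}{(\xi-\xi')^8}.
\label{magic}
\end{equation}
Thus $\mathbf e_\pm$ are the magic directions, along which parallel dipoles decouple.

\begin{lemma}
\label{Lpairs}
Take $M$ dipoles at mutual distances at least $\sigma$, where $\sigma\le1$, with $1\le\max(|u_j|,|v_j|)\le S$ and fields $|h_j|\le S$. The Ising model with the couplings (\ref{dip}) has a faithful encoding to accuracy $\epsilon$ with $2M$ atoms and $\log\Lambda=O(\log(2MS/\sigma\epsilon))$.
\end{lemma}

\begin{proof}
We have $1/2\le|\mathbf p_j|\le2S$. Place two atoms at $\mathbf R_j\pm\eta\mathbf p_j$, where
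\[
\eta=\frac{\epsilon\sigma^9}{10^6M^2S^3},\qquad\gamma=12\eta^2 .
\]
Call a configuration legal if each pair has exactly one excited atom, located at $\mathbf R_j+s_j\eta\mathbf p_j$. The atom with the plus sign is read out. Atoms of different pairs are at least $\sigma/2$ apart, so their interaction is at most $V_0=(2/\sigma)^6$.

On legal configurations, the interaction of pairs $i$ and $j$ consists of a constant, two linear terms with coefficients at most $V_0/2$ in modulus, and a multiple of $s_is_j$. The coefficient of $s_is_j$ is
\[
-\frac{\eta^2}4\int_{-1}^1\!\int_{-1}^1(\mathbf p_i\cdot\nabla)(\mathbf p_j\cdot\nabla)\phi(\mathbf R_i-\mathbf R_j+\theta\eta\mathbf p_i-\theta'\eta\mathbf p_j)\,d\theta\,d\theta' .
\]
By Eq.~(\ref{der}) with $q=3$, it differs from $\gamma J_{ij}$ by at most $\eta^2(2S)^2\cdot336\,(2/\sigma)^9\cdot4\eta S$. These errors sum to less than $\gamma\epsilon$.

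We give the two atoms of pair $j$ the detunings $4MV_0\pm\delta_j$. The light-shift $\delta_j$ is chosen such that the total coefficient of $s_j$ is exactly $\gamma h_j$, which requires only $|\delta_j|\le MV_0$. The legal configurations now reproduce the Ising model, and their energies span an interval of length less than $1$.

Exciting one atom of an empty pair changes the energy by at most $-3MV_0+2MV_0$. De-exciting one atom of a doubly excited pair changes it by at most $5MV_0-(4\eta S)^{-6}\le-MV_0$. Every illegal configuration therefore lies at least $MV_0>1$ above some legal one, and the encoding is faithful. All distances are at least $\eta$, so $\Lambda\le\eta^{-8}$.
\end{proof}

\subsection{Rigid chains as multipoles}
\label{Chains}

A \textit{multipole} $\mathcal M=(U,V)$ is obtained by replacing the numbers $u,v$ with linear functionals, which act on the horizontal coordinate of $\mathbf R$ in Eq.~(\ref{dip}). It has \textit{order} $d$ at $\xi_0$ if
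\[
U\psi=\sum_{k=0}^du_k\frac{\psi^{(k)}(\xi_0)}{k!},\qquad V\psi=\sum_{k=0}^dv_k\frac{\psi^{(k)}(\xi_0)}{k!}.
\]
A horizontal chain of dipoles with a common spin is also a multipole, with $U$ and $V$ given by sums of point evaluations.

For a center $\xi_0$ and a length $\varrho$, let
\[
\|U\|=\sum_{k\ge0}(3/\varrho)^k\,|U((\xi-\xi_0)^k)|,\qquad\|\mathcal M\|=\|U\|+\|V\| .
\]
If two multipoles are supported at distances less than $\varrho/3$ from centers that are at least $\varrho$ apart in the plane, then
\begin{equation}
|J(\mathcal M,\mathcal M')|\le10^4\varrho^{-8}\,\|\mathcal M\|\,\|\mathcal M'\| .
\label{norm}
\end{equation}
This follows by expanding the kernels $\frac1{12}(\mathbf e_\pm\cdot\nabla)(\mathbf e_\pm\cdot\nabla)\phi$ about the two centers. By Eq.~(\ref{der}), a Taylor coefficient of orders $k,l$ is at most $4\frac{(k+l+7)!}{7!\,k!\,l!}\varrho^{-8-k-l}\le4\cdot3^{7+k+l}\varrho^{-8-k-l}$ in modulus.

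\begin{lemma}
\label{Lchains}
Take $M$ multipoles of order $d\ge2$ at mutual distances at least $\sigma$, where $\sigma\le1$. Let their coefficients and fields be bounded by $S\ge1$. The corresponding Ising model has a faithful encoding to accuracy $\epsilon$ with
\[
N=(4d+2)M,\qquad\log\Lambda=O\big(d\log(d/\sigma)+\log(MS/\epsilon)\big).
\]
\end{lemma}

\begin{proof}
\textit{Construction.} Let $D=2d$ and take the Chebyshev points $\vartheta_k=\cos(k\pi/D)$, $0\le k\le D$. Let $w_k=(-1)^k$, halved for $k=0$ and $k=D$. Since $\sum_kw_k\cos(qk\pi/D)=0$ for $0\le q<D$, we have
\begin{equation}
\sum_kw_kP(\vartheta_k)=0\qquad\text{for every polynomial $P$ of degree less than $D$.}
\label{cheb}
\end{equation}
We replace the multipole at $\xi_0$ by $D+1$ dipoles at $\xi_0+\rho\vartheta_k$, where
\[
\rho^d=\epsilon\,(MS)^{-2}(\sigma/d)^{C_0d}
\]
with a large absolute constant $C_0$. Let $\mathcal L_k$ be the Lagrange interpolation polynomials of these points. The $\vartheta_k$ are at least $2/D^2$ apart, so the coefficients of $\mathcal L_k$ in the variable $(\xi-\xi_0)/\rho$ have moduli summing to at most $D^{2D}$. Hence $|U\mathcal L_k|$ and $|V\mathcal L_k|$ are at most $\Theta/100$, with $\Theta=100SD^{2D}\rho^{-d}$. Dipole $k$ is given the components
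\begin{equation}
u=U\mathcal L_k+\Theta w_k,\qquad v=V\mathcal L_k+\Theta w_k .
\label{chain}
\end{equation}
Both equal $\Theta w_k$ to within two percent. The field acts on dipole $0$, which is read out. The large alternating term in Eq.~(\ref{chain}) will lock the spins of a chain together while being almost invisible from outside.

\textit{Accuracy.} By Eq.~(\ref{cheb}), a chain with equal spins agrees with $\mathcal M$ on all polynomials of degree less than $D$. With $\varrho=\sigma$ we have $\|\mathcal M\|\le3S(3/\sigma)^d$, while the difference between the chain and $\mathcal M$ has norm at most
\[
5D\Theta(3\rho/\sigma)^D=500\,SD^{2D+1}(3/\sigma)^{2d}\rho^d .
\]
By Eq.~(\ref{norm}), the errors of all couplings sum to at most $M^2S^2(d/\sigma)^{Cd}\rho^d$. This is at most $\epsilon/2$ for large $C_0$. The internal energy of a chain with equal spins does not depend on their sign.

\textit{Rigidity.} The gaps are
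\[
g_k=\vartheta_k-\vartheta_{k+1}=2\sin\frac{\pi}{2D}\,\sin\frac{(2k+1)\pi}{2D}<1 .
\]
This expression is concave and nonnegative for real $k\in[-\frac12,D-\frac12]$. It follows that neighboring gaps differ by a factor of at most $3$. It also follows, by comparison with the integral, that $q$ consecutive gaps sum to at least $q/2$ times the largest of them. A pair of dipoles that are $q\ge2$ steps apart and enclose gap $k$ is therefore separated by at least $\rho g_k\max(4/3,q/2)$. There are at most $q$ such pairs, and their weights $w$ have a product of modulus at most $|w_kw_{k+1}|$.

In units of $2\Theta^2|w_kw_{k+1}|(\rho g_k)^{-8}$, Eq.~(\ref{magic}) gives a ferromagnetic coupling of strength at least $0.96$ between dipoles $k$ and $k+1$. The moduli of all other couplings across this gap sum to at most
\[
1.05\sum_{q\ge2}q\,\max(4/3,q/2)^{-8}<0.36 .
\]
Any two unequal spins of a chain enclose a gap whose end spins are unequal. A chain with unequal spins thus has an internal energy at least $\Theta^2\rho^{-8}$ above the aligned one. Its couplings to all other chains sum to at most $CD^2\Theta^2\sigma^{-8}$ in modulus, since the centers are at least $\sigma$ apart.

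Aligning the chain with its dipole $0$ leaves the field term unchanged. As $\rho\le(\sigma/d)^{C_0}$, it lowers the energy by at least $\Theta^2\rho^{-8}/2$. By Eq.~(\ref{norm}), the energies of the fully aligned configurations span less than $\Theta^2$. These configurations therefore lie below all others by more than $1$. Lemma~\ref{Lpairs}, applied to the $(D+1)M$ dipoles with accuracy $\epsilon/2$, completes the proof.
\end{proof}

\subsection{All-to-all couplings on a line}
\label{Line}

The central observation is that suitable multipoles cancel the denominator of Eq.~(\ref{magic}) exactly.

\begin{lemma}
\label{Lbezout}
Let $\xi_1,\dots,\xi_M$ be distinct points on a horizontal line, and let $L\ge1$, $d\ge2L+6$ and $0<\tau\le1$. Choose numbers $\mu_{j,q}$, $0\le q\le d$, that vanish for $2L\le q\le2L+6$. The relations
\begin{equation}
U_j(\xi^q)=\mu_{j,q}\quad(q\le d),\qquad V_j(\psi^{(7)})=-7!\,\tau^{-2}\,U_j(\xi^{2L}\psi)
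\label{UV}
\end{equation}
define multipoles of order $d$ at $\xi_j$, with coefficients bounded by $\tau^{-2}(1+|\xi_j|)^{2d}\max_q|\mu_{j,q}|$. Their couplings are
\begin{equation}
J_{ij}=\tau^{-2}\sum_{q=0}^{2L-1}\mu_{i,q}\,\mu_{j,2L-1-q}.
\label{bezout}
\end{equation}
\end{lemma}

\begin{proof}
The moments fix $u_k=\sum_q\binom kq(-\xi_j)^{k-q}\mu_{j,q}$. The expression $U_j(\xi^{2L}\psi)$ vanishes for polynomials $\psi$ of degree at most $6$, so it depends only on $\psi^{(7)}$. Thus $V_j$ is well defined, with $v_k=-\tau^{-2}U_j(\xi^{2L}(\xi-\xi_j)^{k+7})/\binom{k+7}7$. The bound on the coefficients follows from the binomial theorem.

We now use that $7!\,(\xi-\xi')^{-8}$ is the seventh derivative of $(\xi-\xi')^{-1}$ with respect to $\xi'$, and also of $(\xi'-\xi)^{-1}$ with respect to $\xi$. Letting multipole $i$ act on $\xi$ and multipole $j$ on $\xi'$, we obtain
\[
J_{ij}=(U_iV_j+V_iU_j)\frac1{(\xi-\xi')^8}=\tau^{-2}\,U_iU_j\,\frac{\xi^{2L}-\xi'^{2L}}{\xi-\xi'} .
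\]
The last fraction is the polynomial $\sum_q\xi^q\xi'^{2L-1-q}$.
\end{proof}

\begin{proposition}
\label{Pline}
The Ising model (\ref{ising}) has a faithful encoding to accuracy $\epsilon$ with
\[
N=(8r+26)M,\qquad\log\Lambda=O\big(r\log(2rM)+\log(A/\epsilon)\big).
\]
\end{proposition}

\begin{proof}
Use Lemma~\ref{Lbezout} with $\xi_j=j$, $L=r$, $d=2r+6$ and $\tau=1$. For $1\le q\le r$ set $\mu_{j,q-1}=a_{jq}$ and $\mu_{j,2r-q}=a_{jq}/2$. Equation~(\ref{bezout}) gives $J_{ij}=\mathbf a_i\cdot\mathbf a_j$. Now apply Lemma~\ref{Lchains} with $\sigma=1$ and $S=A(M+1)^{2d}$.
\end{proof}

\subsection{Coupled blocks on a square grid}
\label{Grid}

To reach smaller dynamic ranges we need the second dimension. We call a pair of nearest-neighbor sites of a square grid a \textit{link}.

\begin{proposition}
\label{Pgrid}
Let each site of a $G\times G$ grid hold a block of at most $M$ spins. Suppose that $J_{ij}=\mathbf a_i\cdot\mathbf a_j$ within a block, that $J_{ij}=\mathbf a^e_i\cdot\mathbf a^e_j$ across each link $e$, and that there are no other couplings. Let all vectors lie in $\mathbb R^r$, with entries and fields bounded by $A\ge2$. Then there is a faithful encoding to accuracy $\epsilon$ with
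\[
N=O(KG^2M),\qquad\log\Lambda=O(K\log(KM)),
\]
where $K=O(r\log(2r)+\log(GMA/\epsilon))$.
\end{proposition}

\begin{proof}
Take the grid spacing to be $1$. Let $K\ge18r$ be the smallest even integer with $2^K\ge K^{C_0r}(GMA/\epsilon)^4$, for a large absolute constant $C_0$. It has the stated size. We first obtain the couplings between blocks from multipoles located at the grid sites, and then separate the spins within each block.

\textit{Couplings between blocks.} For a polynomial $P$ of degree less than $18r$, let $|P|$ be the sum of the moduli of its coefficients. With $\xi$ measured from the grid site, define
\[
X_P\psi=\frac1{\sqrt{(2K)!}}\Big[\partial_\xi^K\,P\big(\partial_\xi^2/4K^2\big)\psi\Big](0).
\]
Since $\mathbf e_+-\mathbf e_-=(2/\sqrt7,0)$, the multipoles $(-X_P,X_P)$ and $(-X_{\tilde P},X_{\tilde P})$ at sites separated by $\mathbf R$ have the coupling
\begin{equation}
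J=-\frac1{21\,(2K)!}\Big[\partial_\xi^{2K+2}\,(P\tilde P)\big(\partial_\xi^2/4K^2\big)\phi\Big](\mathbf R).
\end{equation}
By Eq.~(\ref{der}),
\begin{equation}
|J|\le K^{Cr}\,|P|\,|\tilde P|\,|\mathbf R|^{-2K}.
\label{decay}
\end{equation}
For nearest neighbors we use
\begin{align*}
\partial_\xi^{2q}\phi(\pm1,0)&=\frac{(2q+5)!}{120}=\frac1{120}\int_0^\infty\kappa^{2q+5}e^{-\kappa}d\kappa,\\
\partial_\xi^{2q}\phi(0,\pm1)&=(-1)^q(2q)!\binom{q+2}2=\frac18\int_0^\infty(-\kappa^2)^q(\kappa^2+3\kappa+3)e^{-\kappa}d\kappa .
\end{align*}
Hence $J=-B_h(P,\tilde P)$ on horizontal links and $J=B_v(P,\tilde P)$ on vertical links, where
\begin{align*}
B_h&=\frac1{2520\,(2K)!}\int_0^\infty\kappa^{2K+7}e^{-\kappa}\,(P\tilde P)(\kappa^2/4K^2)\,d\kappa,\\
B_v&=\frac1{168\,(2K)!}\int_0^\infty\kappa^{2K+2}(\kappa^2+3\kappa+3)e^{-\kappa}\,(P\tilde P)(-\kappa^2/4K^2)\,d\kappa .
\end{align*}

Both forms satisfy $B(P,P)\ge K^{-Cr}|P|^2$. To see this, restrict the integrals to $2K\le\kappa\le2K+1$, where $\kappa^{2K}e^{-\kappa}\ge c\,(2K)!/\sqrt K$ by Stirling's formula. Take the points $\kappa_l=2K+(l+\theta)/18r$, with $0\le l<18r$ and $0\le\theta\le1$. For either sign, the arguments $\pm\kappa_l^2/4K^2$ lie in $[-2,2]$ and are at least $K^{-2}$ apart. Lagrange interpolation gives $|P|\le(3K^2)^{18r}\sum_l|P(\pm\kappa_l^2/4K^2)|$. Squaring and averaging over $\theta$ proves the claim.

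The two forms are positive definite, so they have a common orthogonal basis of $18r$ polynomials. We sort the links into $18$ classes, according to their direction and the coordinates modulo $3$ of their left or lower end. Each class receives $r$ basis polynomials. For a link $e$, let $P_{e,1},\dots,P_{e,r}$ be those of its class, normalized with respect to the form belonging to its direction. Spin $j$ is assigned $X_j=X_{P_j}$, with
\[
P_j=\sum_e\sum_{q=1}^r\pm a^e_{jq}P_{e,q}.
\]
The sum runs over the links of its block, and the minus sign is taken only at the left end of a horizontal link.

Two adjacent blocks share only the class of their common link. The coupling across this link is therefore exactly $\mathbf a_i^e\cdot\mathbf a_j^e$. All other pairs of blocks have $|\mathbf R|\ge\sqrt2$. Since $|P_j|\le AK^{Cr}$, Eq.~(\ref{decay}) bounds the sum of their couplings by $G^4M^2A^2K^{Cr}2^{-K}\le\epsilon/4$.

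\textit{Couplings within a block.} The moments $\chi_{j,q}=X_j(\xi^q)$ vanish for $q\ge3K$ and are at most $2^{CK}$ in modulus. Place spin $j$ of a block at the horizontal offset $\xi_j=j\lambda/M$ from its site, with a small constant $\lambda$. Apply Lemma~\ref{Lbezout} with $L=3K+r$, $d=20K$ and
\begin{align*}
\mu_{j,q}&=-\chi_{j,q},&\mu_{j,2L+7+q}&=-\tau^2\tbinom{q+7}7\chi_{j,q}&&(0\le q<3K),\\
\mu_{j,3K+q-1}&=\tau a_{jq},&\mu_{j,3K+2r-q}&=\tau a_{jq}/2&&(1\le q\le r).
\end{align*}
All other $\mu_{j,q}$ are zero, including those with $10K<q\le d$. In Eq.~(\ref{bezout}), each index below $3K$ is paired with a vanishing moment. Hence $J_{ij}=\mathbf a_i\cdot\mathbf a_j$ holds exactly within the block.

It remains to show that $(U_j,V_j)$ is close to $(-X_j,X_j)$ as seen from other blocks. For $q>d$, we may replace $\xi^q$ in $U_j(\xi^q)$ by its Taylor polynomial of degree $d$ at $\xi_j$. In this polynomial the coefficient of $\xi^l$ is at most $\sum_k\binom qk\binom kl\lambda^{q-l}\le3^q\lambda^{q-l}$ in modulus. Only $l\le10K<q/2$ contributes. For $9\sqrt\lambda\le1/2$ this gives
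\[
T:=\sum_{q>d}3^q|U_j(\xi^q)|\le2^{CK}(9\sqrt\lambda)^{20K}.
\]
Equation~(\ref{UV}) gives $V_j(\xi^q)=-\tau^{-2}U_j(\xi^{2L+7+q})/\binom{q+7}7$, which equals $\chi_{j,q}$ whenever $2L+7+q\le d$. In the norm centered at the grid site, with $\varrho=1$, we conclude that
\[
\|X_j\|\le2^{CK},\qquad\|U_j+X_j\|\le2^{CK}\tau+T,\qquad\|V_j-X_j\|\le\tau^{-2}T,
\]
with $C$ independent of $\tau$ and $\lambda$. Choose $\tau=2^{-C_1K}$ with a large absolute constant $C_1$, and then a sufficiently small absolute constant $\lambda$. By Eq.~(\ref{norm}), the couplings between blocks change by at most $\epsilon/4$ in total. Lemma~\ref{Lchains}, applied to all spins with $\sigma=\lambda/M$, $S=2^{O(K)}$ and accuracy $\epsilon/2$, gives the result.
\end{proof}

\section{Results}
\label{Results}

\subsection{Atom numbers for arbitrary problems}

Our main result contains a free parameter $t$, which exchanges atoms for dynamic range.

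\begin{theorem}
\label{Tdense}
For every integer $1\le t\le n$, every QUBO (\ref{qubo}) has a faithful planar encoding to accuracy $\epsilon$ with
\begin{equation}
N=O(\beta^2n^2/t),\qquad\log\Lambda=O(\beta^2t),\qquad\beta=\log_2(n/\epsilon).
\end{equation}
For $t\ge\sqrt n$ both factors $\beta^2$ can be replaced by $\beta$. In particular, $O(n\log(n/\epsilon))$ atoms suffice.
\end{theorem}

\begin{proof}
For $t\ge\sqrt n$, merge the equations of the dense form into $r=\lceil n/t\rceil\le2t$ equations. Then $M=O(n\beta)$ and $\log A=O(\beta t)$, and Proposition~\ref{Pline} gives the claim.

For $t<\sqrt n$, split the variables into $G=\lceil n/t^2\rceil$ groups of at most $t^2$ variables. Block $(I,I')$ holds a row copy of group $I$ and a column copy of group $I'$. It is assigned the terms $\tilde Q_{ij}x_ix_j$ with $i\in I$, $j\in I'$ and $j\le i$, evaluated on these copies. Applying the dense form to this integer QUBO gives $M=O(\beta t^2)$ bits per block. In the diagonal blocks we add equations that identify the two copies, and we read out one of them. The equations of each block are merged into $t$ equations of size $O(\beta t)$.

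Further equations identify the row copies across horizontal links and the column copies across vertical links. Those of each link are merged into $t$ equations of size $O(t)$. Every $x$ has exactly one extension satisfying all equations, and on it the linear objectives of the blocks add up to $\tilde f(x)$. Adding all penalties as in Eq.~(\ref{penalty}) gives a model of the form in Proposition~\ref{Pgrid}, with $r=5t$ and $\log A=O(\beta t)$. Hence $K=O(\beta t)$, so that $N=O(\beta t\cdot n^2t^{-4}\cdot\beta t^2)$ and $\log\Lambda=O(\beta^2t)$.
\end{proof}

For sparse problems the atom number can be made independent of the accuracy. We assume that every variable is coupled to another one, since the others can be minimized separately.

\begin{theorem}
\label{Tsparse}
Every QUBO with $m$ couplings has a faithful planar encoding to accuracy $\epsilon$ with $N=34(n+2m)$ and $\log\Lambda=O(m+\beta)$. It also has one with $N=2n+4m$ and $\log\Lambda=O(m(m+\beta))$.
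\end{theorem}

\begin{proof}
Use the sparse form with $r=1$. Then $M=n+2m\le4m$, $1\le|a_j|\le A$ and $\log A=O(m)$. The first claim is Proposition~\ref{Pline}.

For the second claim, take a single dipole per spin, at $\xi_j=\Gamma^j$ with $\Gamma=16M^2A^2/\epsilon$. Set $u_j=a_j$ and $v_j=a_j\xi_j^8$. For $i<j$, Eq.~(\ref{magic}) gives the coupling $a_ia_j(1+\theta^8)/(1-\theta)^8$, where $\theta=\xi_i/\xi_j\le1/\Gamma$. This differs from $a_ia_j$ by at most $11A^2/\Gamma$, so the errors sum to less than $\epsilon/2$. Now apply Lemma~\ref{Lpairs} with $S=A\Gamma^{8M}$ and accuracy $\epsilon/2$.
\end{proof}

These theorems cover every instance of the problems in Ref.~\refcite{gs}, with no geometric condition. Two-SAT, XOR-SAT and their mixture with $m$ two-variable clauses need at most $2n+4m$ atoms. For polynomially bounded integer weights, set packing and binary clustering need $O(n\log n)$ atoms. Quadratic assignment with $q$ facilities and the toy folding model with $q$ residues need $O(q^2\log q)$ atoms, compared with order $q^4$ on a complete crossing lattice. Table~\ref{ta1} compares the schemes.

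\begin{table}[t]
\tbl{Static planar encodings of a QUBO with $n$ variables and $m$ couplings, at fixed accuracy.\label{ta1}}
{\begin{tabular}{@{}llll@{}}
\colrule
Scheme & Instances & Interaction & Atoms\\
\colrule
Direct mapping \cite{gs} & geometrically realizable & full $r^{-6}$ & $n$\\
Crossing lattice \cite{nguyen} & all & blockade model & $\approx4n^2$\\
Monotone crossing lattice \cite{hu} & all & blockade model & $2n^2-n$\\
Theorem~\ref{Tdense} with $t=n$ & all & full $r^{-6}$ & $O(n\log n)$\\
Theorem~\ref{Tsparse} & all & full $r^{-6}$ & $2n+4m$\\
\botrule
\end{tabular}}
\end{table}

\subsection{Optimality of the encoding}

We now show that no choice of positions and detunings does substantially better.

\begin{theorem}
\label{Tlower}
The following bounds hold for planar arrays.
\begin{romanlist}
\item If every QUBO with entries $Q_{ij}\in\{0,1\}$ has an encoding to accuracy $1/16$ with at most $N$ atoms and dynamic range at most $\Lambda$, then $N\log(N\Lambda)\ge cn^2$.
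\item If every QUBO on a fixed graph with $m$ edges can be encoded to every accuracy with at most $N$ atoms, then $N\ge\max(n,m/3)$.
\item There are infinitely many $3$-regular graphs for which every encoding of the independent set cost function $f=\sum_{\{i,j\}\ \mathrm{edge}}x_ix_j-\frac12\sum_ix_i$, even to accuracy $cn$, has $N\ge cn^2/\log^3\Lambda$.
\end{romanlist}
\end{theorem}

Part (ii) shows that the atom number in Theorem~\ref{Tsparse} is optimal up to a constant. For dense problems, let $N_{\min}(n,\Lambda)$ be the least number of atoms with which every QUBO can be encoded to accuracy $1/16$ at dynamic range at most $\Lambda$. Part (i) and Theorem~\ref{Tdense} give
\begin{equation}
c\,\frac{n^2}{\log\Lambda}\le N_{\min}(n,\Lambda)\le C\,\frac{n^2\log^4n}{\log\Lambda}\qquad\text{for }C\log^2n\le\log\Lambda\le n .
\label{tradeoff}
\end{equation}

In the proof we rescale energies and lengths such that $\gamma=1$. For (i) and (iii) we choose the length unit such that the interaction is $\Lambda\phi$ and all distances are at least $1$.

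\begin{proof}
(i) Let $e_i$ be the string with a single one at position $i$. By Eq.~(\ref{def}),
\begin{equation}
|E_*(e_i+e_j)-E_*(e_i)-E_*(e_j)+E_*(0)-Q_{ij}|\le4\epsilon .
\label{second}
\end{equation}
This second difference does not depend on the detunings of the readout atoms, which we set to zero. Any other atom can be taken unexcited in a minimizer if $\Delta_a\le0$, and excited if $\Delta_a\ge N\Lambda$. Clipping its detuning to $[0,N\Lambda]$ thus changes $E_*$ only by a constant.

Join two atoms if their distance is at most $100N\Lambda$. For each atom, record its connected component, its position relative to the first atom of that component, and its detuning, the last two with precision $(N\Lambda)^{-C}$. Interactions between different components sum to less than $10^{-3}$, so the record determines $E$ to within $1/100$. By Eq.~(\ref{second}) it determines all couplings $Q_{ij}\in\{0,1\}$. There are at most $(N\Lambda)^{CN}$ records and $2^{n(n-1)/2}$ choices of couplings, which proves the claim.

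(ii) The readout atoms give $N\ge n$. The $m$ second differences in Eq.~(\ref{second}) form a semialgebraic function of at most $3N$ coordinates and detunings. Semialgebraic maps, finite unions and closures do not increase dimension (Sec.~2.8 of Ref.~\refcite{bcr}). The closure of the set of attainable vectors contains $[-1,1]^m$, so $3N\ge m$.

(iii) We bound the information that can cross a cut, as in Thompson's argument for circuit layouts \cite{thompson}. The cut is chosen as in Har-Peled's proof of the planar separator theorem \cite{harpeled}, and distant atoms are summarized as in the fast multipole method \cite{fmm}. We use $3$-regular expanders \cite{hlw}, in which every set of $k\le n/2$ vertices has at least $ck$ outgoing edges.

\textit{The cut.} Take a smallest closed axis-parallel square containing at least $n/10$ readout atoms, and let $L_0$ be half its side. Let $\mathcal S_L$ be the concentric square of half side $L\in[L_0,2L_0]$. It is covered by nine squares smaller than the original one, so it contains between $n/10$ and $9n/10$ readout atoms.

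Subdivide $\mathcal S_{2L_0}$ dyadically into half-open boxes of sides $s=4L_02^{-k}$. Call a box good if it lies inside $\mathcal S_L$ at distance at least $8s$ from the boundary. The maximal good boxes partition the interior of $\mathcal S_L$, and each has a distance between $8s$ and $17s$ from the boundary. For uniformly random $L$, a given box is thus a maximal good box with probability at most $36\cdot2^{-k}$.

Let $b=\lceil\log_2\Lambda\rceil+C_0$ with a large absolute integer $C_0$. Let $N_{\mathcal B}$ be the number of atoms in a box $\mathcal B$, and let $I$ be the sum of $\min(N_{\mathcal B},b^3)$ over the maximal good boxes. The mean of $I$ is at most $36\sum_k\min(N2^{-k},b^32^k)$. We may therefore fix $L$ with no atom on the boundary and
\begin{equation}
I\le144\sqrt{Nb^3}.
\label{info}
\end{equation}

\textit{The message.} We summarize a configuration inside $\mathcal S_L$ by a message of at most $I$ bits. For a box with $N_{\mathcal B}\le b^3$, the message lists the occupations. For any other box it lists, with precision $2^{-b}N_{\mathcal B}$, the moments $\sum_{a\in\mathcal B}\nu_a\delta_{a,1}^{k}\delta_{a,2}^{l}$ with $k+l<b$. Here $\delta_a\in[-\frac12,\frac12]^2$ is the position relative to the box center in units of $s$. This takes at most $b(b+1)(b+2)/2\le b^3$ bits.

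Take two configurations with the same message and a box of the second kind. Their moments differ by at most $2^{-b}N_{\mathcal B}$ in every degree, since for $k+l\ge b$ each monomial is at most $2^{-b}$ in modulus. Consider an outside atom at distance $\varrho\ge8s$ from the box center. By Eq.~(\ref{der}), the Taylor coefficients of its interaction of degree $q$ in $\delta$ have moduli summing to at most $\Lambda\binom{q+5}54^{-q}\varrho^{-6}$. The two potentials that the box creates at this atom thus differ by at most $6\Lambda2^{-b}N_{\mathcal B}\varrho^{-6}$.

As atoms are at least $1$ apart, we have $s\ge1$ and $N_{\mathcal B}\le Cs^2$, and the sum of $\varrho^{-6}$ over outside atoms is at most $Cs^{-4}$. The potential differences of one box therefore sum to at most $C\Lambda2^{-b}\le1$. There are at most $I$ such boxes. Hence, if two configurations have the same message, exchanging their outside parts changes the sum of their energies by at most $I$.

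\textit{The count.} At least $cn$ edges of the graph join inside and outside readout atoms. Since the degree is $3$, a greedy choice among them gives an induced matching of $k\ge cn$ edges. For $y\in\{0,1\}^k$, assign $y$ to the inside ends, the complement of $y$ to the outside ends, and zero to all other variables. Take a configuration of minimal energy with this readout.

Exchanging the outside parts for $y$ and $y'$ raises the sum of the two values of $f$ by the Hamming distance of $y$ and $y'$. If their messages agree, this distance is at most $I+4\epsilon$. By the Gilbert--Varshamov bound there are at least $2^{k/8}$ strings at mutual distance at least $k/4$. If $\epsilon\le k/32$ and $I<k/8$, they would all have different messages of at most $I$ bits, which is impossible. Thus $I\ge k/8$, and Eq.~(\ref{info}) gives $N\ge cn^2/b^3$.
\end{proof}

\section{Conclusions and Outlook}
\label{Conclusions}

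We have shown that fixed positions and local light-shifts suffice to encode every QUBO with a nearly linear number of Rydberg atoms, with the full van der Waals interaction included. This removes the geometric restriction of the direct mapping \cite{gs} and goes below the quadratic overhead of the blockade-based schemes. There is no conflict with the earlier lower bounds, which assume an interaction of finite range. For dense problems they are replaced by the tradeoff in Eq.~(\ref{tradeoff}).

The same tradeoff limits what can be expected in the laboratory. By Theorem~\ref{Tlower}, saving a power of $n$ in the atom number requires a dynamic range that is exponential in a power of $n$, even for $3$-regular graphs. At bounded dynamic range, order $n^2$ atoms are necessary. Our near-linear arrays are therefore far beyond present experimental precision, and they assume that Eq.~(\ref{energy}) holds at all distances involved. Any static encoding in the sense of Eq.~(\ref{def}) with linear overhead faces the same obstacle.

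All final detunings in our construction are positive, so the common detuning sweep of Ref.~\refcite{gs} can start with all atoms in their ground state. We make no claim about the annealing time. It remains open to remove the logarithmic factors in Eq.~(\ref{tradeoff}), and to find the optimal tradeoff for sparse problems, which lies between $n^2/\log^3\Lambda$ and $n^2/\log\Lambda$ up to such factors.

\end{document}
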